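\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bT}{\boldsymbol\Theta}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}

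\begin{document}

\title[Homogeneous mappings without tail balance]{Homogeneous mappings of regularly varying vectors without tail balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyszewski and Mikosch proved that a non-degenerate bihomogeneous function of two independent regularly varying vectors is regularly varying if their norms satisfy a tail balance condition. We determine the tail behavior without this condition, for any number of arguments, and obtain necessary and sufficient conditions for regular variation. For iid arguments with a finite critical moment, the radial distribution enters the criterion only through one invariant $\kappa\in\{1,2,\ldots,\infty\}$, and every value of $\kappa$ occurs. As an application we decide when a non-degenerate product of iid regularly varying matrices is regularly varying. Its norm always has this property, but the product itself need not.
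\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regular variation of products -- the univariate case}
A non-negative random variable $U$ is \emph{regularly varying with index} $\alpha>0$ if $t^\alpha\,\P(U>t)$ is slowly varying; see Bingham et al.\ \cite{BGT}. The following closure property combines results of Breiman \cite{Br} and of Embrechts and Goldie \cite[p.~245]{EG}.

\begin{lemma}\label{lem:EG}
If $U,V\ge0$ are independent and regularly varying with indices $\beta\le\gamma$, then $UV$ is regularly varying with index $\beta$.
\end{lemma}

The size of the tail of the product is a more delicate matter. Take iid regularly varying $V_1,V_2\ge1$ with index $\alpha$, and put $m=\E[V_1^\alpha]$. The ratio $\P(V_1V_2>t)/\P(V_1>t)$ tends to infinity if $m=\infty$; see Cline \cite{Cl} and Cui et al.\ \cite{Cui} for more precise results. If $m<\infty$, its lower limit is $2m$, by a theorem of Foss and Korshunov \cite{FK}. The ratio converges to $2m$ exactly when $\log V_1$ is convolution equivalent, and otherwise it oscillates.

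\subsection{Regular variation of products -- the multivariate case}
All spaces $\R^d$ carry arbitrary norms. We write $\wt\bx=\bx/\|\bx\|$, and $\wt{\mathbf 0}$ is a fixed unit vector. A random vector $\bX$ is \emph{regularly varying} with index $\alpha$ and \emph{spectral vector} $\bT$ if $\|\bX\|$ is regularly varying with index $\alpha$ and the law of $\wt\bX$ given $\|\bX\|>t$ converges weakly to that of $\bT$. Equivalently, $\P(t^{-1}\bX\in\cdot)/\P(\|\bX\|>t)$ converges vaguely to a homogeneous measure $\mu^\bX$ on $\R^d\setminus\{\mathbf 0\}$; see Resnick \cite{Re}. Here vague convergence is tested on the class $\mathcal C$ of bounded continuous functions which vanish near the origin. We write $\mu(f)=\int f\,d\mu$.

Let $\bX_1,\ldots,\bX_n$ be independent regularly varying vectors, and let $\psi\colon\R^{d_1}\times\cdots\times\R^{d_n}\to\R^d$ be a continuous map such that, for some $a_1,\ldots,a_n>0$,
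\begin{equation}\label{eq:hom}
\psi(s_1\bx_1,\ldots,s_n\bx_n)=s_1^{a_1}\cdots s_n^{a_n}\,\psi(\bx_1,\ldots,\bx_n),\qquad s_1,\ldots,s_n\ge0.
\end{equation}
Matrix products, Kronecker products and random quadratic forms are of this type. We ask when $\bZ=\psi(\bX_1,\ldots,\bX_n)$ is regularly varying.

Basrak et al.\ \cite{BDM} treated the product of a regularly varying vector and a matrix with a lighter tail. The most general result known to us is Theorem~2.1 of Dyszewski and Mikosch \cite{DM}. It concerns $n=2$ and assumes the \emph{tail balance condition} that the limits
\begin{equation}\label{eq:bal}
\lim_{t\to\infty}\frac{\P(\|\bX_i\|^{a_i}>t)}{\P(\|\bX_1\|^{a_1}\|\bX_2\|^{a_2}>t)},\qquad i=1,2,
\end{equation}
exist. The suitably normalized law of $t^{-1}\bZ$ then converges vaguely to a combination of three measures, and $\bZ$ is regularly varying if this limit is non-null. The same paper covers products of iid matrices when the ratios in \eqref{eq:bal} converge. In the oscillating case these results do not apply.

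We dispense with \eqref{eq:bal} and prove the following.
\begin{itemize}
\item For every $n$ the tail of $\bZ$ is asymptotically a mixture of finitely many fixed measures with explicit, slowly changing weights. In the non-degenerate case this gives a criterion for regular variation of $\bZ$, and it shows that $\|\bZ\|$ is always regularly varying (Theorem~\ref{thm:1}).
\item We find the exact condition on $\bX_1,\ldots,\bX_n$ under which all non-degenerate maps $\psi$ preserve regular variation. We also show that the three-term limit in \cite{DM} never has three non-zero terms (Theorem~\ref{thm:2}).
\item For proportional tails, and in particular for iid vectors, the criterion for a given $\psi$ reduces to the proportionality of finitely many explicit measures (Theorem~\ref{thm:3}).
\end{itemize}
The last result rests on a description of all asymptotic linear relations between the tails of $V_1,\,V_1V_2,\ldots,V_1\cdots V_n$ (Corollary~\ref{cor:indep}). The lower limit theorem quoted above is its first case.

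Several ideas have earlier sources. The three measures for $n=2$ are those of \cite{DM}. Cline \cite{Cl} studied the balance between the two tails of a product of two real variables by comparing convolution tails. Lemma~\ref{lem:conv} is a comparison of this kind, and for two real factors our results may overlap with his. Definition~\ref{def:order} extends to several jumps the formulation of the single big jump principle by Beck et al.\ \cite{BBS}. Further debts are noted in the proofs.

\subsection{Organization of the article}
The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:appl} applies them to products of iid matrices and of iid real variables, and it contains counterexamples to unconditional closure. The distributions needed for these examples are constructed in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Arbitrary tails}
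Let $\bX_i$ have index $\alpha_i$ and spectral vector $\bT_i$, $i\in[n]=\{1,\ldots,n\}$. Put
\[
U_i=\|\bX_i\|^{a_i},\quad U=U_1\cdots U_n,\quad \alpha=\min_i\frac{\alpha_i}{a_i},\quad m_i=\E[U_i^\alpha],\quad I=\{i:m_i=\infty\}.
\]
Then $\bZ=U\,\psi(\wt\bX)$ with $\wt\bX=(\wt\bX_1,\ldots,\wt\bX_n)$. For non-empty $T\subseteq[n]$ write
\[
G_T(t)=\P\Big(\prod_{i\in T}U_i>t\Big),\qquad G=G_{[n]},\qquad G_\emptyset=0.
\]
Let $\cS$ be the family of non-empty sets $S$ with $I\subseteq S\subseteq[n]$. For $S,T\in\cS$ define
\begin{equation}\label{eq:w}
p_T(t)=\frac{G_T(t)}{G(t)}\prod_{i\notin T}m_i,\qquad
w_S(t)=\sum_{T\in\cS,\,T\subseteq S}(-1)^{|S\setminus T|}\,p_T(t).
\end{equation}
M\"obius inversion gives $p_T=\sum_{S\in\cS,S\subseteq T}w_S$. In particular, $\sum_{S\in\cS}w_S=1$.

For $i\notin I$ let $\bT_i^*$ have the law $m_i^{-1}\E[U_i^\alpha\1(\wt\bX_i\in\cdot)]$. For $S\in\cS$ let $\bT^S$ have independent components, distributed as $\bT_i$ for $i\in S$ and as $\bT_i^*$ for $i\notin S$. On $\R^d\setminus\{\mathbf 0\}$ define
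\[
\eta_S=\int_0^\infty\P\big(s\,\psi(\bT^S)\in\cdot\big)\,\alpha s^{-\alpha-1}\,ds,\qquad
\eta^t=\sum_{S\in\cS}w_S(t)\,\eta_S.
\]
With $B=\{\bz:\|\bz\|>1\}$ we have $\eta_S(B)=\E[\|\psi(\bT^S)\|^\alpha]$. Finally, let $L_M=\{i:U_i>M\}$ be the set of large factors.

\begin{theorem}\label{thm:1}
The following statements hold for any independent regularly varying $\bX_1,\ldots,\bX_n$ and any continuous $\psi$ satisfying \eqref{eq:hom}.
\begin{enumerate}
\item For $S\in\cS$,
\[
\lim_{M\to\infty}\limsup_{t\to\infty}\big|\P(L_M=S\mid U>t)-w_S(t)\big|=0.
\]
In particular, $\liminf_{t\to\infty}w_S(t)\ge0$.
\item For $f\in\mathcal C$, as $t\to\infty$,
\[
\frac{\E[f(t^{-1}\bZ)]}{G(t)}-\eta^t(f)\to0,\qquad
\frac{\P(\|\bZ\|>t)}{G(t)}-\eta^t(B)\to0.
\]
\item Assume that
\begin{equation}\label{eq:nd}
\liminf_{t\to\infty}\eta^t(B)>0.
\end{equation}
Then $\|\bZ\|$ is regularly varying with index $\alpha$. The vector $\bZ$ is regularly varying if and only if $\eta^t/\eta^t(B)$ converges vaguely, and the limit is then $\mu^\bZ$.
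\end{enumerate}
\end{theorem}

We call $\psi$ \emph{non-degenerate} if $\P(\psi(\bT^{[n]})\ne\mathbf 0)>0$. By Lemma~\ref{lem:supp} below, all $\eta_S$ are then non-null, so \eqref{eq:nd} holds.

\begin{remark}
For $n=2$, condition \eqref{eq:bal} makes the weights converge. Theorem~\ref{thm:1} then reduces to Theorem~2.1 of \cite{DM}, and \eqref{eq:nd} becomes the assumption made there that the limit is non-null.

We do not decide regular variation of $\bZ$ when \eqref{eq:nd} fails, and some condition of this kind is unavoidable. Indeed, let $V_1,V_2$ be regularly varying and let $W$ be any real variable with $\P(|W|>t)=o(\P(V_1>t))$. Take $\bX_1=(V_1,W)$ and $\bX_2=(V_2,1)$, and let $\psi$ be the product of the second coordinates. Then $\bZ=W$.
\end{remark}

The next theorem restricts the possible limits and gives the sharp form of the balance condition. The minimal members of $\cS$ are the singletons if $I=\emptyset$. Otherwise $I$ is the only minimal member. Put
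\[
J=I\cup\{i\notin I:\bT_i^*\text{ and }\bT_i\text{ have the same law}\}.
\]

\begin{theorem}\label{thm:2}
\begin{enumerate}
\item There is a sequence $t_k\to\infty$ such that $w_S(t_k)\to0$ for all non-minimal $S\in\cS$. Hence, if \eqref{eq:nd} holds and $\bZ$ is regularly varying, then $\mu^\bZ$ is a non-negative linear combination of the $\eta_S$ with $S$ minimal.
\item Fix $a_1,\ldots,a_n$. The vector $\psi(\bX_1,\ldots,\bX_n)$ is regularly varying for every $d$ and every non-degenerate $\psi$ if and only if $G_T(t)/G(t)$ converges for every $T$ with $J\subseteq T\subseteq[n]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $n=2$. Under \eqref{eq:bal}, the first of the three coefficients in Theorem~2.1 of \cite{DM} is $\lim_{t\to\infty}w_{\{1,2\}}(t)$. By part (1) it equals $1$ if $m_1=m_2=\infty$, in which case the other two terms vanish, and it equals $0$ in all other cases. By part (2), the limit in \eqref{eq:bal} for $i=1$ is needed precisely when $2\notin J$, and symmetrically for $i=2$.
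\end{remark}

For two arguments and a given $\psi$ we obtain the following classification. We omit the braces in subscripts and write $\pi_S=\eta_S/\eta_S(B)$.

\begin{corollary}\label{cor:two}
Let $n=2$ and let $\psi$ be non-degenerate.
\begin{enumerate}
\item If $m_1=m_2=\infty$, then $\bZ$ is regularly varying.
\item If $m_1=\infty>m_2$, then $\bZ$ is regularly varying if and only if $G\sim m_2G_1$ or $\pi_{12}=\pi_1$.
\item Let $m_1,m_2<\infty$ and let $\pi_{12}$ lie outside the linear span of $\pi_1,\pi_2$. Then $\bZ$ is regularly varying if and only if $G\sim m_2G_1+m_1G_2$ and, in addition, $\pi_1=\pi_2$ or $G_2/G_1$ converges in $[0,\infty]$.
\item Let $m_1,m_2<\infty$ and $\pi_{12}=\gamma\pi_1+(1-\gamma)\pi_2$ for some $\gamma\in\R$. Then $\bZ$ is regularly varying if and only if $\pi_1=\pi_2$ or the ratio $\big(w_1(t)\eta_1(B)+\gamma w_{12}(t)\eta_{12}(B)\big)/\eta^t(B)$ converges.
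\end{enumerate}
\end{corollary}

\subsection{Proportional tails}\label{sec:prop}
If all $m_i$ are infinite, then $\eta^t=\eta_{[n]}$ does not depend on $t$. For iid arguments it therefore remains to treat finite moments.

Let $V_1,V_2,\ldots\ge0$ be iid with law $F$, regularly varying with index $\alpha$, and assume $m=\E[V_1^\alpha]<\infty$. Write $\ov F(t)=F(t,\infty)$ and
\[
H_k(t)=\P(V_1\cdots V_k>t),\qquad
\Delta_k=\sum_{l=1}^k\binom kl(-m)^{k-l}H_l.
\]

\begin{definition}\label{def:order}
The \emph{order} $\kappa=\kappa(F)$ is the smallest $k\ge1$ such that
\begin{equation}\label{eq:order}
\lim_{M\to\infty}\limsup_{t\to\infty}\P\Big(\min_{i\le k+1}V_i>M\,\Big|\,V_1\cdots V_{k+1}>t\Big)=0.
\end{equation}
If there is no such $k$, we put $\kappa=\infty$.
\end{definition}

Thus $\kappa$ is the largest number of factors that can be large together when a product is large. By Theorem~\ref{thm:1}(1), relation \eqref{eq:order} is equivalent to $\Delta_{k+1}=o(H_{k+1})$. In particular, $\kappa=1$ means $H_2\sim2m\ov F$, which is convolution equivalence of $\log V_1$.

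\begin{theorem}\label{thm:3}
Assume that $\P(U_i>t)/\ov F(t)\to c_i\in(0,\infty)$ for $i\in[n]$. Put $r=\kappa\wedge n$ and
\[
\zeta_k=\sum_{|S|=k}\ \prod_{i\in S}c_i\prod_{i\notin S}m_i\ \eta_S,\qquad k=1,\ldots,n.
\]
\begin{enumerate}
\item For $f\in\mathcal C$ we have $\E[f(t^{-1}\bZ)]=\sum_{k=1}^r\Delta_k(t)\,\zeta_k(f)+o(G(t))$.
\item If $\bZ$ is regularly varying, then $\zeta_k=\zeta_k(B)\,\mu^\bZ$ for $k=1,\ldots,r$.
\item Assume $\zeta_r\ne0$, which holds for non-degenerate $\psi$. Then $\bZ$ is regularly varying if and only if $\zeta_1,\ldots,\zeta_r$ are proportional. In this case $\mu^\bZ=\zeta_1/\zeta_1(B)$.
\end{enumerate}
\end{theorem}

None of the cases in this theorem is void.

\begin{proposition}\label{prop:ex}
For every $\alpha>0$ and $k\in\{1,2,\ldots,\infty\}$ there is a law $F$ with a positive density on its support $[1,\infty)$ which is regularly varying with index $\alpha$, has a finite $\alpha$th moment, and satisfies $\kappa(F)=k$.
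\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}
For a finite signed measure $\nu$ on $[0,\infty)$ we write $|\nu|$ for its variation, $\ov\nu(t)=\nu(t,\infty)$ and $\wh\nu=\int u^\alpha\,\nu(du)$. Multiplicative convolution is denoted by $\circ$, so that $\ov{\nu\circ\rho}(t)=\int_{(0,\infty)}\ov\nu(t/v)\,\rho(dv)$. It follows that, for positive measures, a bound $\ov\nu\le C\,\ov{\nu'}$ on $(0,\infty)$ is preserved under convolution with $\rho$. All symbols $o$ and $O$ refer to $t\to\infty$.

\subsection{Proof of Theorem~\ref{thm:1}}
Let $F_i$ be the law of $U_i$. By Lemma~\ref{lem:EG}, $G$ is regularly varying with index $-\alpha$, and each $G_T$, $T\neq\emptyset$, is regularly varying with index at most $-\alpha$. We need three elementary facts:
\begin{align}
&G_T=O(G_{T'}),\qquad T\subseteq T',\label{eq:a}\\
&\sup_{0<u\le M}|G_T(t/u)-u^\alpha G_T(t)|=o(G(t)),\qquad M>0,\label{eq:b}\\
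&G_T=o(G),\qquad T\notin\cS.\label{eq:c}
\end{align}
The first follows from $G_{T'}\ge G_T\prod_{i\in T'\setminus T}\P(U_i>1)$. If $G_T$ has index $-\alpha$, the second is the uniform convergence theorem \cite[Theorem~1.5.2]{BGT}. Otherwise it holds because $G_T=o(G)$. For the third, let $T\ne\emptyset$ and $i\in I\setminus T$. By \eqref{eq:b},
\[
G_{T\cup\{i\}}(t)\ge\E[U_i^\alpha\1(U_i\le M)]\,G_T(t)+o(G(t)),
\]
and the expectation tends to infinity with $M$. Together with \eqref{eq:a} this gives \eqref{eq:c}.

By \eqref{eq:a} the weights are bounded for large $t$, and by \eqref{eq:b},
\begin{equation}\label{eq:slow}
w_S(st)-w_S(t)\to0,\qquad s>0.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $\nu_1,\ldots,\nu_n$ be finite signed measures on $[0,\infty)$ such that $\ov{|\nu_i|}=O(\ov F_i)$ and $\ov\nu_i(t)/\ov F_i(t)\to c_i\in\R$. Then
\[
\frac{\ov{\nu_1\circ\cdots\circ\nu_n}(t)}{G(t)}=\sum_{S\in\cS}w_S(t)\prod_{i\in S}c_i\prod_{i\notin S}\frac{\wh\nu_i}{m_i}+o(1).
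\]
\end{lemma}

\begin{proof}
Put $\rho_i=\nu_i-c_iF_i$. Then $\ov\rho_i=o(\ov F_i)$, and $\ov{|\rho_i|}\le C\ov F_i$ on $(0,\infty)$ for some $C\ge1$. Let $b_i=\wh\rho_i$ for $i\notin I$, where the integral converges absolutely, and let $b_i=0$ for $i\in I$. For disjoint $T,R\subseteq[n]$, not both empty, let $\sigma_{T,R}$ be the convolution of the measures $F_i$, $i\in T$, and $\rho_j$, $j\in R$. We show by induction on $|R|$ that
\begin{equation}\label{eq:ind}
\ov\sigma_{T,R}=G_T\prod_{j\in R}b_j+o(G).
\end{equation}
This is clear if $R=\emptyset$, and also if $T=\emptyset$ and $|R|=1$. In the other cases choose $j\in R$ and put $\sigma=\sigma_{T,R\setminus\{j\}}$. For $M>0$,
\[
\ov\sigma_{T,R}(t)=\int_{(0,M]}\ov\sigma(t/u)\,\rho_j(du)+\int_{(0,\infty)}\ov\rho_j\big(M\vee(t/v)\big)\,\sigma(dv).
\]
Let $\vep_M=\sup_{s\ge M}|\ov\rho_j(s)|/\ov F_j(s)$. The modulus of the second integral is at most
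\[
\vep_M\,\ov{F_j\circ|\sigma|}(t)\le\vep_M\,C^n\,G_{T\cup R}(t).
\]
By the induction hypothesis and \eqref{eq:b}, the first integral equals
\[
G_T(t)\prod_{i\in R\setminus\{j\}}b_i\int_{(0,M]}u^\alpha\,\rho_j(du)+o(G(t)).
\]
If $j\in I$, this is $o(G(t))$ by \eqref{eq:c}. If $j\notin I$, the last integral tends to $b_j$ as $M\to\infty$. Since $\vep_M\to0$, relation \eqref{eq:ind} follows from \eqref{eq:a}.

Now expand the convolution of the measures $c_iF_i+\rho_i$ and use \eqref{eq:ind} and \eqref{eq:c}. We obtain
\[
\frac{\ov{\nu_1\circ\cdots\circ\nu_n}(t)}{G(t)}=\sum_{T\in\cS}p_T(t)\prod_{i\in T}c_i\prod_{i\notin T}\Big(\frac{\wh\nu_i}{m_i}-c_i\Big)+o(1).
\]
Multiplying out the last product and using \eqref{eq:w} completes the proof.
\end{proof}

\begin{lemma}\label{lem:supp}
If $S'\subseteq S$ belong to $\cS$ and $\eta_S\ne0$, then $\eta_{S'}\ne0$.
\end{lemma}

\begin{proof}
Let $i\notin I$ and let $O$ be open with $\P(\bT_i\in O)>0$. By weak convergence, $\P(\wt\bX_i\in O,\,U_i>t)>0$ for large $t$, and so $\P(\bT_i^*\in O)>0$. Hence the support of $\bT^S$ is contained in that of $\bT^{S'}$. The claim follows because $\{\psi\ne\mathbf 0\}$ is open.
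\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(1) Fix $R\in\cS$. Let $\nu_i$ be the restriction of $F_i$ to $(M,\infty)$ if $i\in R$, and to $[0,M]$ if $i\notin R$. For $i\notin I$ put $e_i=\E[U_i^\alpha\1(U_i>M)]/m_i$. Lemma~\ref{lem:conv} gives
\[
\P(L_M=R\mid U>t)=\sum_{S\in\cS,\,S\subseteq R}w_S(t)\prod_{i\in R\setminus S}e_i\prod_{i\notin R}(1-e_i)+o(1).
\]
The weights are bounded and $e_i\to0$ as $M\to\infty$, so (1) follows.

(2) Let $\mathbb K$ be the product of the $n$ unit spheres, and put $Q_t=\sum_{S\in\cS}w_S(t)\,\P(\bT^S\in\cdot)$. For continuous $\phi_i$ on the $i$th sphere, apply Lemma~\ref{lem:conv} to $\nu_i=\E[\phi_i(\wt\bX_i)\1(U_i\in\cdot)]$. Here $c_i=\E[\phi_i(\bT_i)]$, and $\wh\nu_i/m_i=\E[\phi_i(\bT_i^*)]$ for $i\notin I$. Thus
\begin{equation}\label{eq:ang}
\E[\Phi(\wt\bX)\mid U>t]-Q_t(\Phi)\to0
\end{equation}
for $\Phi=\phi_1\otimes\cdots\otimes\phi_n$. By the Stone--Weierstrass theorem, \eqref{eq:ang} holds for all continuous $\Phi$ on $\mathbb K$.

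Consider a sequence $t_k\to\infty$ along which the weights converge, and let $Q$ be the limit of $Q_{t_k}$. By \eqref{eq:slow} and \eqref{eq:ang},
\[
\frac{\E[\Phi(\wt\bX)\1(U>st_k)]}{G(t_k)}\to s^{-\alpha}Q(\Phi),\qquad s>0.
\]
Hence $\P((U/t_k,\wt\bX)\in\cdot)/G(t_k)$ converges weakly to $\alpha s^{-\alpha-1}ds\otimes Q$ on $(s_0,\infty)\times\mathbb K$ for every $s_0>0$. The functions $f(s\psi(\theta))$ and $\1(s\|\psi(\theta)\|>1)$ of $(s,\theta)$ are bounded, vanish for small $s$, and are continuous almost everywhere with respect to the limit. This proves (2) along $(t_k)$. Every sequence tending to infinity has a subsequence of this type, so (2) holds.

(3) By (2) and \eqref{eq:slow}, $\P(\|\bZ\|>st)/G(t)=s^{-\alpha}\eta^t(B)+o(1)$ for $s>0$. Under \eqref{eq:nd} this yields regular variation of $\|\bZ\|$. Moreover,
\[
\frac{\E[f(t^{-1}\bZ)]}{\P(\|\bZ\|>t)}-\frac{\eta^t(f)}{\eta^t(B)}\to0,\qquad f\in\mathcal C.
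\]
The measures $\eta^t/\eta^t(B)$ lie in the finite-dimensional span of the $\eta_S$, where vague convergence is convergence of coordinates. Any limit therefore has mass one on $B$, and the criterion follows.
\end{proof}

\subsection{Linear relations between the tails of products}
In this subsection $F$ is as in Section~\ref{sec:prop}. If $F_1=\cdots=F_n=F$, then \eqref{eq:w} reads $H_nw_S=m^{n-|S|}\Delta_{|S|}$. Hence, by \eqref{eq:a} and Theorem~\ref{thm:1}(1),
\begin{equation}\label{eq:basic}
H_n=\sum_{k=1}^n\binom nk m^{n-k}\Delta_k,\qquad H_k=O(H_n)\quad(k\le n),\qquad \Delta_k\ge-o(H_k).
\end{equation}
For $M>1$ let $F_M$ be the restriction of $F$ to $(M,\infty)$, and let $\delta=\wh F_M$. Then $\delta>0$, and $\delta\to0$ as $M\to\infty$. Let $D_k$ be the tail of the convolution power $F_M^{\circ k}$. For $\lambda>0$ with $\lambda\delta<1$ put
\[
\Gamma_k=\sum_{l\ge k}\lambda^lD_l,\qquad k\ge1.
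\]
These series converge because $D_l(t)\le\delta^lt^{-\alpha}$. The splitting argument in the next lemma goes back to Embrechts and Goldie \cite{EG}; Albin \cite{Al} used bounds of this type for random sums.

\begin{lemma}\label{lem:geo}
For every $v\ge1$ we have $\limsup_{t\to\infty}\Gamma_1(t/v)/\Gamma_1(t)\le v^\alpha$.
\end{lemma}

\begin{proof}
Fix $c>v^\alpha$ and choose $x>1$ such that $D_1(t/v)\le cD_1(t)$ for $t\ge x$. We claim that
\begin{equation}\label{eq:xk}
D_k(t/v)\le c\,D_k(t),\qquad t\ge x^k.
\end{equation}
Assume this for some $k$. Let $t\ge x^{k+1}$ and $y=t/x^k\ge x$. For all $s>0$,
\[
D_{k+1}(s)=\int_{(0,y]}D_k(s/u)\,F_M(du)+\int D_1\big(y\vee(s/z)\big)\,F_M^{\circ k}(dz).
\]
We compare the integrands at $s=t/v$ and $s=t$. In the first integral $t/u\ge x^k$, so \eqref{eq:xk} applies. In the second,
\[
D_1\big(y\vee(t/(vz))\big)\le D_1\big((y\vee(t/z))/v\big)\le c\,D_1\big(y\vee(t/z)\big).
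\]
This proves \eqref{eq:xk} for $k+1$.

The terms of $\Gamma_1(t/v)$ with $x^k>t$ add up to at most
\[
(v/t)^\alpha\sum_{k>\log t/\log x}(\lambda\delta)^k=O(t^{-\alpha-\gamma}),\qquad\gamma=-\frac{\log(\lambda\delta)}{\log x}>0.
\]
This is $o(D_1(t))$, by regular variation. Thus $\Gamma_1(t/v)\le(c+o(1))\Gamma_1(t)$, and we let $c\downarrow v^\alpha$.
\end{proof}

The following proposition is the central step. It says that the contribution of $j$ large factors cannot be dominated by that of more than $j$ large factors unless all these contributions are negligible.

\begin{proposition}\label{prop:key}
Let $1\le j\le n$ and $C\ge0$, and assume that
\begin{equation}\label{eq:dom}
\Delta_j\le C\sum_{k=j+1}^n\Delta_k+o(H_n).
\end{equation}
Then $j\ge2$, and $\Delta_l=o(H_l)$ for every $l\ge j$.
\end{proposition}

\begin{proof}
Put $\lambda=2C+2$ and take $M$ so large that $\lambda\delta<1$. Lemma~\ref{lem:conv}, applied with $k$ factors, $F_i=F$ and $\nu_i=F_M$, gives
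\[
D_k=\sum_{l=1}^k\binom kl\delta^{k-l}\Delta_l+o(H_k).
\]
In view of \eqref{eq:basic}, it follows that
\begin{equation}\label{eq:DD}
\Delta_k\le D_k+o(H_k),\qquad D_j\le\Delta_j+2^n\delta\sum_{l<j}D_l+o(H_n),\qquad H_n=O\Big(\sum_{k=1}^nD_k\Big).
\end{equation}
By \eqref{eq:dom} and \eqref{eq:DD} there is $t_0=t_0(M)\ge1$ such that
\begin{equation}\label{eq:pt}
D_j(s)\le C\sum_{k=j+1}^nD_k(s)+2^{n+1}\delta\sum_{k=1}^nD_k(s),\qquad s\ge t_0.
\end{equation}

Let $\Lambda=\sum_{l\ge0}\lambda^lF_M^{\circ l}$, where $F_M^{\circ0}$ is the unit mass at $1$. Then $\ov\Lambda=\Gamma_1$ on $[1,\infty)$, and
\[
\int D_k(t/u)\,\Lambda(du)=\lambda^{-k}\Gamma_k(t).
\]
For $t\ge t_0$ we put $s=t/u$ in \eqref{eq:pt} and integrate over $u\le t/t_0$ with respect to $\Lambda$. The $\Gamma_k$ decrease in $k$, and we have $C\sum_{k>j}\lambda^{-k}\le\lambda^{-j}/2$ and $\sum_{k\ge1}\lambda^{-k}\le1$. Therefore
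\begin{equation}\label{eq:int}
\lambda^{-j}\Gamma_j(t)\le\tfrac12\lambda^{-j}\Gamma_j(t)+2^{n+1}\delta\,\Gamma_1(t)+E(t),
\end{equation}
where
\[
E(t)=\int_{(t/t_0,\infty)}D_j(t/u)\,\Lambda(du)=\int\Gamma_1\Big(\frac t{v\wedge t_0}\Big)\,F_M^{\circ j}(dv).
\]
The ratio of the last integrand to $\Gamma_1(t)$ is at most $\Gamma_1(t/t_0)/\Gamma_1(t)$, which stays bounded by Lemma~\ref{lem:geo}. The same lemma and Fatou's lemma give
\[
\limsup_{t\to\infty}\frac{E(t)}{\Gamma_1(t)}\le\int v^\alpha\,F_M^{\circ j}(dv)=\delta^j\le\delta.
\]
This bound does not involve $t_0$. We conclude from \eqref{eq:int} that, for large $t$,
\[
\Gamma_j(t)\le\vep\,\Gamma_1(t),\qquad\vep=2\lambda^j(2^{n+1}+2)\,\delta.
\]

Choose $M$ so large that $\vep\le1/2$. Since $0<\Gamma_1<\infty$, the case $j=1$ is impossible. For $j\ge2$ we have $\Gamma_1=\Gamma_j+\sum_{k<j}\lambda^kD_k$. Hence, for $l\ge j$ and large $t$,
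\[
D_l\le\Gamma_j\le2\vep\sum_{k<j}\lambda^kH_k\le K\vep H_l,
\]
where $K$ does not depend on $M$. By \eqref{eq:DD}, $\limsup\Delta_l/H_l\le K\vep$. Now let $M\to\infty$ and recall that $\Delta_l\ge-o(H_l)$.
\end{proof}

\begin{corollary}\label{cor:indep}
For $b_1,\ldots,b_n\in\R$, the relation $\sum_{k=1}^nb_k\Delta_k=o(H_n)$ holds if and only if $b_k=0$ for all $k\le\kappa\wedge n$.
\end{corollary}

\begin{proof}
If $\kappa<\infty$, then \eqref{eq:dom} holds with both $j$ and $n$ replaced by $\kappa+1$. Hence $\Delta_l=o(H_l)$ for all $l>\kappa$, which proves sufficiency.

Conversely, assume the relation and let $j$ be the smallest index with $b_j\ne0$. Since $|\Delta_k|\le\Delta_k+o(H_n)$ for $k\le n$, inequality \eqref{eq:dom} holds for some $C$. Thus $j\ge2$ and $\Delta_j=o(H_j)$, which implies $\kappa<j$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
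(1) The weights sum to one and are asymptotically non-negative. It therefore suffices to show that the total weight of the minimal sets has upper limit at least one. We use two devices from Foss and Korshunov \cite{FK}, namely truncated moments and passage to a mixture.

\emph{The case $I\ne\emptyset$.} Put $V=\prod_{i\in I}U_i$ and $W=\prod_{i\notin I}U_i$, and let
\[
\ell(t)=\E[(V\wedge t)^\alpha]=\int_0^t\alpha s^{\alpha-1}G_I(s)\,ds.
\]
The function $\ell$ increases to infinity, and it is slowly varying by Karamata's theorem \cite[Proposition~1.5.9a]{BGT}. On $\{W>0\}$,
\[
\E[((VW)\wedge t)^\alpha\mid W]=W^\alpha\,\ell(t/W)\le(1\vee W)^\alpha\,\ell(t).
\]
Since $\E[W^\alpha]<\infty$, dominated convergence gives
\[
\int_0^ts^{\alpha-1}G(s)\,ds\sim\E[W^\alpha]\int_0^ts^{\alpha-1}G_I(s)\,ds\to\infty.
\]
As $w_I=\E[W^\alpha]\,G_I/G$, this forces $\limsup w_I\ge1$.

\emph{The case $I=\emptyset$.} The law $F=n^{-1}(F_1+\cdots+F_n)$ is regularly varying with index $\alpha$ and has a finite $\alpha$th moment. Define $V_i,m,H_k,\Delta_k$ from this $F$. Since $F_i\le nF$, we have $G\le n^nH_n$ and
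\[
\P(L_M=S,\,U>t)\le n^n\,\P\big(\{i\le n:V_i>M\}=S,\ V_1\cdots V_n>t\big).
\]
Apply Theorem~\ref{thm:1}(1) to both sides and let $M\to\infty$. This yields
\[
G\,w_S\le n^nm^{n-|S|}\Delta_{|S|}+o(H_n).
\]
Suppose that $\liminf\sum_{|S|\ge2}w_S>0$. Since $\Delta_1=\ov F=O(G)$, we obtain \eqref{eq:dom} with $j=1$. This contradicts Proposition~\ref{prop:key}.

The statement about $\mu^\bZ$ follows from Theorem~\ref{thm:1}(3), by passing to a subsequence of $(t_k)$ along which the weights converge.

(2) Let $P_i$ and $P_i^*$ be the laws of $\bT_i$ and $\bT_i^*$. By \eqref{eq:w},
\[
Q_t=\sum_{T\in\cS}p_T(t)\bigotimes_{i\in T}P_i\otimes\bigotimes_{i\notin T}(P_i^*-P_i),
\]
with the factors in their natural order. The terms with $T\not\supseteq J$ vanish. For $i\notin J$ the measures $P_i$ and $P_i^*-P_i$ are linearly independent, because the first has total mass one and the second is non-zero with total mass zero. The remaining tensor products are therefore linearly independent. Consequently, $Q_t$ converges if and only if $G_T/G$ converges for all $T\supseteq J$.

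If $Q_t$ converges, then so does its linear image $\eta^t$, and Theorem~\ref{thm:1}(3) applies to every non-degenerate $\psi$. For the converse take
\[
\psi(\bx_1,\ldots,\bx_n)=\|\bx_1\|^{a_1}\cdots\|\bx_n\|^{a_n}\,(\wt\bx_1,\ldots,\wt\bx_n),
\]
and use the maximum of the $n$ norms on the target space. This map is continuous and non-degenerate, and it satisfies \eqref{eq:hom}. We have $\|\bZ\|=U$, and $\wt\bZ=\wt\bX$ on $\{U>0\}$. If $\bZ$ is regularly varying, then $Q_t$ converges by \eqref{eq:ang}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The measure $\eta^t/\eta^t(B)$ is the combination of the $\pi_S$ with coefficients $w_S(t)\eta_S(B)/\eta^t(B)$, which sum to one. Statements (1) and (4) now follow from Theorem~\ref{thm:1}(3), since distinct $\pi_S$ are not proportional.

In case (2) with $\pi_{12}\ne\pi_1$, and in case (3), convergence of $\eta^t/\eta^t(B)$ implies convergence of the coefficient of $\pi_{12}$. By Theorem~\ref{thm:2}(1) the limit must be zero. This means $w_{12}\to0$, which is the stated asymptotic relation for $G$. Given $w_{12}\to0$, nothing more is needed in case (2). In case (3) the remaining part converges if and only if $\pi_1=\pi_2$ or $w_2/w_1=m_1G_2/(m_2G_1)$ converges in $[0,\infty]$.
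\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Here $I=\emptyset$, and $G$ and $H_n$ are of the same order, because each $\ov F_i$ is bounded above and below by multiples of $\ov F$. For non-empty $T$, apply Lemma~\ref{lem:conv} with $|T|$ copies of $F$ as reference laws and with $\nu_i=F_i$, $i\in T$. After multiplication by $\prod_{i\notin T}m_i$ this gives
\[
G\,p_T=\sum_{\emptyset\ne S\subseteq T}\Delta_{|S|}\prod_{i\in S}c_i\prod_{i\notin S}m_i+o(H_n).
\]
By M\"obius inversion, $G\,w_S=\Delta_{|S|}\prod_{i\in S}c_i\prod_{i\notin S}m_i+o(H_n)$. By Corollary~\ref{cor:indep}, $\Delta_k=o(H_n)$ for $r<k\le n$. Theorem~\ref{thm:1}(2) now yields (1), as well as
\begin{equation}\label{eq:norm}
\P(\|\bZ\|>t)=\sum_{k=1}^r\Delta_k(t)\,\zeta_k(B)+o(H_n(t)).
\end{equation}

If $\bZ$ is regularly varying, then $\E[f(t^{-1}\bZ)]-\mu^\bZ(f)\,\P(\|\bZ\|>t)=o(H_n(t))$ for $f\in\mathcal C$. Hence
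\[
\sum_{k=1}^r\big(\zeta_k(f)-\zeta_k(B)\,\mu^\bZ(f)\big)\,\Delta_k=o(H_n).
\]
By Corollary~\ref{cor:indep} all coefficients vanish, which proves (2).

If $\zeta_r\ne0$, then $\zeta_k(B)>0$ for all $k\le r$, by Lemma~\ref{lem:supp}. Comparing \eqref{eq:norm} with \eqref{eq:basic}, we find that $\liminf\P(\|\bZ\|>t)/H_n(t)>0$. If the $\zeta_k$, $k\le r$, are proportional, then (1) and \eqref{eq:norm} give
\[
\frac{\E[f(t^{-1}\bZ)]}{\P(\|\bZ\|>t)}\to\frac{\zeta_1(f)}{\zeta_1(B)},\qquad f\in\mathcal C.
\]
The converse is (2).
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Products of iid regularly varying matrices}
Let $\bA_1,\bA_2,\ldots$ be iid square matrices, regularly varying with index $\alpha$, and put $\bP_n=\bA_1\cdots\bA_n$. Let $\bT_1,\bT_2,\ldots$ be iid copies of the spectral matrix, independent of $(\bA_i)$. For $S\subseteq[n]$ set $\bY_i^S=\bT_i$ if $i\in S$ and $\bY_i^S=\bA_i$ if $i\notin S$. Define
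\begin{equation}\label{eq:zeta}
\zeta_k=\sum_{|S|=k}\int_0^\infty\P\big(s\,\bY_1^S\cdots\bY_n^S\in\cdot\big)\,\alpha s^{-\alpha-1}\,ds.
\end{equation}

\begin{corollary}\label{cor:mat}
Assume that $\P(\bT_1\cdots\bT_n\ne\mathbf 0)>0$. Then $\|\bP_n\|$ is regularly varying with index $\alpha$.
\begin{enumerate}
\item If $\E[\|\bA_1\|^\alpha]=\infty$, then $\bP_n$ is regularly varying with limit measure $\zeta_n/\zeta_n(B)$.
\item If $\E[\|\bA_1\|^\alpha]<\infty$, let $\kappa$ be the order of the law of $\|\bA_1\|$. Then $\bP_n$ is regularly varying if and only if $\zeta_1,\ldots,\zeta_{\kappa\wedge n}$ are proportional. The limit measure is then $\zeta_1/\zeta_1(B)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The assertion about the norm and statement (1) follow from Theorem~\ref{thm:1}(3). For (2), substitute $s\prod_{i\notin S}\|\bA_i\|$ for $s$ in \eqref{eq:zeta}. This shows that the term indexed by $S$ equals $m^{n-|S|}\eta_S$, where $m=\E[\|\bA_1\|^\alpha]$. Now apply Theorem~\ref{thm:3} with $c_i=1$.
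\end{proof}

The two regimes treated in Section~4.1 of \cite{DM} are case (1) and case (2) with $\kappa=1$. Corollary~\ref{cor:mat} settles the remaining range $2\le\kappa\le\infty$.

\subsection{Products of iid real variables}
In dimension one the criterion involves only two further parameters. Let $X_1,X_2,\ldots$ be iid, real-valued and regularly varying with index $\alpha$, and assume $m=\E[|X_1|^\alpha]<\infty$. Let $\kappa$ be the order of the law of $|X_1|$, and put
\[
\theta=\lim_{t\to\infty}\frac{\P(X_1>t)-\P(X_1<-t)}{\P(|X_1|>t)},\qquad
\tau=\frac{\E[\operatorname{sign}(X_1)\,|X_1|^\alpha]}{m}.
\]

\begin{corollary}\label{cor:real}
Let $n\ge2$. The product $X_1\cdots X_n$ is regularly varying if and only if at least one of the following conditions holds:
\[
\text{\rm(i) }\kappa=1;\qquad\text{\rm(ii) }\theta=0;\qquad\text{\rm(iii) }\tau=\theta;\qquad\text{\rm(iv) }\tau=0\text{ and }n>\kappa.
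\]
\end{corollary}

\begin{proof}
We have $\zeta_k(1,\infty)/\zeta_k(B)=(1+\theta^k\tau^{n-k})/2$. By Corollary~\ref{cor:mat}, regular variation holds if and only if $\theta^k\tau^{n-k}$ is the same for all $k\le\kappa\wedge n$. This is so under (i), (ii) or (iii). If these three conditions fail, equality for $k=1,2$ forces $\tau=0$. In that case $\theta^k\tau^{n-k}$ vanishes for $k<n$ but not for $k=n$, which leads to (iv).
\end{proof}

\begin{example}
Take $V$ with the law from Proposition~\ref{prop:ex}, of order $k\ge2$, and let $X_1=V\operatorname{sign}(V-u_0)$. Then $\theta=1$, and $\tau$ takes every value in $(-1,1)$ as $u_0$ runs through $(1,\infty)$.

If $\tau\ne0$, none of the products $X_1\cdots X_n$, $n\ge2$, is regularly varying. If $\tau=0$, regular variation is lost for $2\le n\le k$ and returns for all $n>k$. Replacing the signs $+1$ and $-1$ by the identity and the other $2\times2$ permutation matrix gives the same behavior for invertible matrices with non-negative entries. Thus Lemma~\ref{lem:EG} has no unconditional multivariate version, even for iid factors and non-degenerate $\psi$.
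\end{example}

\appendix
\section{Proof of Proposition~\ref{prop:ex}}\label{app}
\noindent\textbf{Construction.}
Let $C_{x,\ell}(y)=\ell/\big(\pi(\ell^2+(y-x)^2)\big)$ be the Cauchy density, and let $*$ denote additive convolution. We use the following properties:
\begin{itemize}
\item $C_{x,\ell}*C_{x',\ell'}=C_{x+x',\ell+\ell'}$, and $|C_{x,\ell}'|\le C_{x,\ell}/\ell$;
\item if $|x-x'|\le l\ell$ and $\ell\le\ell'\le l\ell$, then $C_{x',\ell'}/C_{x,\ell}$ lies between two positive constants which depend only on $l$.
\end{itemize}
Put $x_0=0$, $\ell_0=1$, and
\[
\ell_j=2x_{j-1}+2,\qquad x_j=\ell_j^{(k\wedge j)+1/2},\qquad j\ge1.
\]
Then $\ell_{j+1}\ge2\ell_j$, $x_{j+1}\ge3x_j$ and $x_j/\ell_j\to\infty$. Define
\[
g_{j,r}=\ell_j^{-2r}\,C_{rx_j,\ell_j},\qquad h=\sum_{j\ge0}g_{j,1},\qquad h_M=h\,\1_{(M,\infty)}.
\]
Let $\log V_1$ have density $c\,e^{-\alpha y}h_0(y)$, where $c$ is a normalizing constant. Since $h$ is integrable, $\E[V_1^\alpha]<\infty$. For every $N$,
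\[
\frac{|h'|}h\le\sum_{j\le N}\frac{|g_{j,1}'|}{g_{j,1}}+\frac1{\ell_{N+1}},
\]
so $h'(y)/h(y)\to0$ as $y\to\infty$. Hence $\P(V_1>t)\sim c\,\alpha^{-1}t^{-\alpha}h(\log t)$, and $V_1$ is regularly varying with index $\alpha$. For $M\ge0$,
\begin{equation}\label{eq:A0}
\P\Big(\min_{i\le l}V_i>e^M,\ V_1\cdots V_l>e^x\Big)=c^l\int_x^\infty e^{-\alpha y}\,h_M^{*l}(y)\,dy.
\end{equation}

\noindent\textbf{Three estimates.}
Fix $l\ge2$. Below, $1\le r\le l$, and $K$ denotes constants which do not depend on $j$, $y$ or $M$. Expand $h^{*l}$ and group the terms by their largest index $j$ and its multiplicity $r$. The smaller indices shift the center by at most $l\ell_j$, and the scale lies between $\ell_j$ and $l\ell_j$. The masses $\ell_i^{-2}$ are summable, so
\begin{equation}\label{eq:A1}
h^{*l}\le K\sum_{j\ge0}\sum_{r=1}^lg_{j,r}.
\end{equation}
If $y\ge1$ and $|y-rx_j|\ge x_j/2$, then $y\le(2r+1)|y-rx_j|$. Hence
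\begin{equation}\label{eq:A2}
g_{j,r}(y)\le K\,\ell_j^{-1}y^{-2}.
\end{equation}
If instead $|y-rx_j|<x_j/2$, and $j$ is large enough in terms of $M$ and $l$, then
\begin{equation}\label{eq:A3}
g_{j,r}(y)\le K\,h_M^{*r}(y).
\end{equation}
To see this, use $h\ge g_{j,1}$ and restrict $r-1$ of the summands in the convolution to $[x_j-\ell_j,x_j+\ell_j]$. This interval has mass $1/2$ under $C_{x_j,\ell_j}$. The last summand then exceeds $x_j/2-l\ell_j>M$, and the value of $C_{x_j,\ell_j}$ there is comparable to $C_{rx_j,\ell_j}(y)$.

\medskip\noindent\textbf{The bound $\kappa\ge k$.}
Let $2\le l\le k$, and let $j$ be large. Then $x_j^{-2}\le\ell_j^{-2l-1}$. We estimate the terms $g_{i,r}(y)$ in \eqref{eq:A1} for $y\ge lx_j$. Those with $i\le j$ and $(i,r)\ne(j,l)$ satisfy \eqref{eq:A2} and contribute at most $Kx_j^{-2}$. Those with $i>j$ contribute at most $K\ell_{j+1}^{-3}\le Kx_j^{-2}$. Finally, $g_{j,l}\le\ell_j^{-2l-1}$. Thus
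\[
h_0^{*l}\le K\ell_j^{-2l-1}\quad\text{on }[lx_j,\infty).
\]
On the other hand, \eqref{eq:A3} gives $h_M^{*l}\ge\ell_j^{-2l-1}/K$ on $[lx_j,lx_j+1]$. By \eqref{eq:A0}, for every $M$,
\[
\liminf_{j\to\infty}\P\Big(\min_{i\le l}V_i>e^M\,\Big|\,V_1\cdots V_l>e^{lx_j}\Big)\ge\frac{1-e^{-\alpha}}{K^2}.
\]
So \eqref{eq:order} fails for $l$ factors whenever $2\le l\le k$, and $\kappa\ge k$.

\medskip\noindent\textbf{The bound $\kappa\le k$.}
Let $k<\infty$ and $l=k+1$. Take $N\ge k$ large and put $M=\ell_{N+1}\ge2x_N$. For $y>M$,
\[
\sum_{j\le N}g_{j,1}(y)\le\frac8{\pi y^2}\le\frac{16}M\,C_{0,M}(y).
\]
Hence $h_M\le16M^{-1}C_{0,M}+\sum_{j>N}g_{j,1}$, and the right-hand side has total mass at most $18/M$. We group the terms as for \eqref{eq:A1}, treating $C_{0,M}$ as the component with the smallest index. This gives
\[
h_M^{*l}\le KM^{-l}C_{0,M}+K\sum_{j>N}g_{j,l}+\frac KM\sum_{r=1}^k\sum_{j>N}g_{j,r}.
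\]
Let $y\ge1$. The first term is at most $KM^{-1}y^{-2}$. For $j>N$ we have $g_{j,l}\le\ell_j^{-2k-3}=\ell_j^{-2}x_j^{-2}$, so $g_{j,l}$ satisfies \eqref{eq:A2} also when $|y-lx_j|<x_j/2$. The second term is therefore at most $KM^{-1}y^{-2}$ as well.

In the third term, for each $r$ at most one $j$ satisfies $|y-rx_j|<x_j/2$. For this $j$ we use \eqref{eq:A3} with $h_0$ in place of $h_M$, and for the others we use \eqref{eq:A2}. Since $y^{-2}\le2\pi h_0(y)$, we arrive at
\[
h_M^{*(k+1)}(y)\le\frac KM\sum_{r=1}^kh_0^{*r}(y),\qquad y\ge1.
\]
By \eqref{eq:A0} and \eqref{eq:basic}, it follows that
\[
\limsup_{t\to\infty}\P\Big(\min_{i\le k+1}V_i>e^M\,\Big|\,V_1\cdots V_{k+1}>t\Big)\le\frac KM.
\]
The left-hand side is non-increasing in $M$, so letting $N\to\infty$ proves \eqref{eq:order}. Hence $\kappa=k$. \qed

\end{document}
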